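\documentclass{llncs}
\usepackage{amsmath,amssymb,framed}

\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Data}{\mathsf{Data}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\emp}{\mathsf{emp}}
\newcommand{\alloc}{\mathsf{alloc}}
\newcommand{\wand}{\mathbin{-\!\!*}}
\newcommand{\teq}{\approx}
\newcommand{\tneq}{\not\approx}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lab}{\triangleleft}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\hsum}{\mathsf{sum}}
\newcommand{\fresh}{\mathsf{new}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\Count}{\mathsf{Count}}
\newcommand{\Card}{\mathsf{Card}}
\newcommand{\LIA}{\mathsf{LIA}}
\newcommand{\ELIA}{\mathsf{ELIA}}
\newcommand{\sparagraph}[1]{\smallskip\noindent{\bf #1}\ }

\begin{document}

\title{A Decision Procedure for Monadic\\ Separation Logic Modulo Theories}
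\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We extend the decidability of Separation Logic modulo a theory $T$
from quantifier-free formulae to a \emph{monadic} fragment, in which
any number of quantifiers may be nested freely with negation, the
separating conjunction and the magic wand. Cells have any number of
fields, and every sort may be finite or infinite. The fragment is
decidable exactly when a one-variable counting problem for $T$ is. Over
linear integer arithmetic, where it describes unbounded arrays and
their contents, it is PSPACE-complete. If quantified variables are kept
out of theory operations, it is PSPACE-complete for every theory with
infinite sorts whose quantifier-free fragment is in PSPACE. We also
prove that $\exists^*\forall^*$ Separation Logic with uninterpreted
locations and integer data is NEXPTIME-complete, which answers a
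decidability question of Reynolds, Iosif and Serban.
\end{abstract}

\section{Introduction}

Separation Logic ($\SL$) \cite{Rey02} describes the memory of a pointer
program with two connectives that act on heaps. The \emph{separating
conjunction} $\phi*\psi$ cuts the heap into two parts, and the
\emph{magic wand} $\phi\wand\psi$ ranges over the ways of enlarging it.
In verification, the addresses and contents of cells come from a
background theory $T$, such as arithmetic. Reynolds, Iosif, Serban and
King \cite{RISK16} gave a decision procedure for the quantifier-free
part of the resulting logic $\SL(T)$, over an infinite set of
locations. They obtain a PSPACE bound whenever quantifier-free
$T$-satisfiability is in PSPACE.

A quantifier-free formula constrains the contents of only those cells
that it names. It cannot say that every entry of a buffer is below a
pivot, or that no cell points to $x$. Such properties need quantifiers,
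which are hard to combine with the magic wand. With one field per cell
and no theory, one quantified variable gives a PSPACE-complete logic
\cite{DGLM17}, and two give an undecidable one \cite{DD15}.

This paper shows that the numbers of variables and fields need not be
limited, and that a theory can be added, provided that we limit how
quantified variables meet \emph{inside an atom}. Roughly speaking, a
formula is \emph{monadic} if its atoms relate two quantified variables
only by equality. It is \emph{flat} if, moreover, no function or
predicate of $T$ is applied to a quantified variable. Neither condition
restricts quantifier alternation, polarity or the nesting of
connectives. The logics of \cite{RISK16} and \cite{DGLM17} are both
contained in the flat fragment.

\sparagraph{Contributions} Our main result, Theorem~\ref{thm:main},
characterizes the theories for which the monadic and the flat fragments
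are decidable, and gives conditions for membership in PSPACE. The method
has the following consequences.
\begin{enumerate}
\item The PSPACE bound of \cite{RISK16} holds for all flat formulae,
  under the same complexity assumption on $T$, when each sort is
  infinite or has a fixed finite size (Corollary~\ref{cor:pspace}).
  This includes finite location sorts, left as future work in
  \cite{RISK16}. It also extends the bound of \cite{DGLM17} to any
  number of fields.
\item Over linear integer arithmetic, the whole monadic fragment is
  PSPACE-complete (Corollary~\ref{cor:pspace}). It allows arrays of
  symbolic length, with constraints on all their entries, on both sides
  of a magic wand.
\item The $\exists^*\forall^*$ fragment with uninterpreted locations and
  integer data is NEXPTIME-complete (Theorem~\ref{thm:bsr}). Its
  decidability was posed as an open question in \cite{RIS17} and, to our
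  knowledge, had not been settled.
\end{enumerate}
Section~\ref{sec:limits} shows that none of the restrictions on atoms
can be dropped. It also shows that some hypothesis on the sizes of sorts
is necessary even without quantifiers. Such a hypothesis is tacit in
\cite{RISK16}.

\sparagraph{Related Work} Calcagno, Yang and O'Hearn \cite{CYO01} proved
that $\SL$ without a theory is undecidable, and PSPACE-complete in the
quantifier-free case. The closest works to ours are \cite{RISK16} and
the one-variable logic of Demri, Galmiche, Larchey-Wendling and M\'ery
\cite{DGLM17}. From the first we take the plan of translating into
second-order logic and then bounding the quantifiers, although our proofs
do not use its results. From the second we take the idea of tracking the
successors of named cells individually, while sorting the other cells
into classes that are only counted.

Several decidable logics are incomparable with ours. Echenim, Iosif and
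Peltier \cite{EIP20} treat finite and infinite universes with equality
and uninterpreted predicates. They show that the $\exists^*\forall^*$
class is undecidable with two fields, and find PSPACE-complete
subclasses by restricting positive occurrences of the wand. They also
prove decidability of prenex formulae with one field \cite{EIP19}. These
logics allow atoms $u\mapsto v$ between quantified variables, but no
quantifier under a spatial connective. Mansutti \cite{Man18} adds a
restricted use of reachability to the one-variable, one-field logic.
Decision procedures for arrays \cite{BGK17,KT17} handle entailments
between symbolic heaps, without the wand or nested negation.

Our tools have earlier sources as well. Spatial connectives are read as
second-order quantifiers in \cite{KR04,BDL12}, and a bounded number of
cells is held in first-order variables in \cite{CGH05}. That monadic
logic counts only up to a threshold is classical \cite{Beh22}. Wies,
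Piskac and Kuncak \cite{WPK09} combine theories by exchanging the
cardinalities of definable sets.

\section{Preliminaries}

Let $\Sigma$ be a multi-sorted signature with function symbols,
predicate symbols and an equality $\teq$ on each sort. We distinguish
\emph{parameters} $x,y,\ldots$, which are never bound, from
\emph{quantifiable variables} $u,v,w,z,\ldots$. A term or formula is
\emph{rigid} if it contains no quantifiable variable. A formula is
\emph{closed} if its free variables are all parameters. For tuples,
$\bar t\teq\bar t'$ is the conjunction of the componentwise equalities
and $\bar t\tneq\bar t'$ is its negation.

An \emph{interpretation} $\I$ gives a non-empty set $\sigma^\I$ for each
sort $\sigma$, a meaning to each symbol and a value to each variable. A
\emph{theory} $T$ is a non-empty class of interpretations, its
\emph{models}, closed under changing the values of variables.

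\subsection{Separation Logic}

We fix a theory $T$, a sort $\Loc$ with a constant $\nil$, and
\emph{field sorts} $\sigma_1,\ldots,\sigma_k$, where $k\geq1$. We put
$\Data=\sigma_1\times\cdots\times\sigma_k$. Quantifiable variables have
their sorts in a fixed finite set $S$ containing
$\Loc,\sigma_1,\ldots,\sigma_k$. These sorts may coincide, and nothing
is assumed about their sizes. The formulae of $\SL(T)$ are
\[\phi ::= \alpha \mid \emp \mid t\mapsto\bar t \mid \phi*\phi \mid
\phi\wand\phi \mid \phi\wedge\phi \mid \neg\phi \mid \exists u.\,\phi\]
where $\alpha$ is a $\Sigma$-atom, $t$ has sort $\Loc$, and $\bar t$ is a
tuple of sorts $\sigma_1,\ldots,\sigma_k$. We call $t$ the
\emph{address} of $t\mapsto\bar t$. The \emph{arguments} of this atom are
$t$ and the components of $\bar t$.

A \emph{heap} is a finite partial function $h$ from $\Loc^\I$ to
$\Data^\I$. We write $h_1\uplus h_2$ for the union of heaps with disjoint
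domains. The non-classical constructs have the following meaning:
\[\begin{array}{lcl}
\I,h\models\emp & \iff & h=\emptyset\\
\I,h\models t\mapsto\bar t & \iff & h=\{(t^\I,\bar t^\I)\}
  \text{ and } t^\I\neq\nil^\I\\
\I,h\models\phi_1*\phi_2 & \iff & h=h_1\uplus h_2 \text{ for some $h_1,h_2$ with }
  \I,h_i\models\phi_i\ (i=1,2)\\
\I,h\models\phi_1\wand\phi_2 & \iff & \I,h\uplus h_1\models\phi_2
  \text{ for all $h_1$ disjoint from $h$ with } \I,h_1\models\phi_1.
\end{array}\]
A closed formula is \emph{satisfiable} if it holds in some model of $T$
with some heap. The logic of \cite{RISK16} is the quantifier-free case,
with $k=1$ and an arbitrary sort $\sigma_1$.\footnote{As in
\cite{RISK16}, a heap may allocate $\nil$. Our upper bounds also hold
under the other usual conventions. To forbid allocating $\nil$, add
$X(\nil)\teq0$ to the formula $\ok$ of Section~\ref{sec:translation}. To
treat $\nil$ as an ordinary location, delete $w\tneq\nil$ from the
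formula $\one$.}

We write $t\hookrightarrow\bar t$ for $(t\mapsto\bar t)*\top$, and
$\alloc(t)$ for $t\tneq\nil\wedge(t\mapsto\bar y\wand\bot)$, where
$\bar y$ is any tuple of parameters. The latter holds iff
$t^\I\in\dom(h)\setminus\{\nil^\I\}$.

\subsection{The Monadic Fragment}

\begin{definition}\label{def:monadic}
A formula is \emph{monadic} if it is built with $*$, $\wand$, $\wedge$,
$\neg$ and $\exists$ from the following \emph{basic} formulae:
\begin{description}
\item[(M1)] $\emp$, equalities $u\teq v$, and $\Sigma$-atoms with at
  most one quantifiable variable;
\item[(M2)] $a\mapsto(t_1,\ldots,t_k)$, where $a$ is rigid and each
  $t_i$ is either rigid or a quantifiable variable;
\item[(M3)] $u\mapsto\bar t(u)$, where $\bar t(u)$ contains no
  quantifiable variable other than $u$;
\item[(M4)] \emph{cell tests}
  $\exists v_1\ldots v_k.\,(u\mapsto(v_1,\ldots,v_k)\wedge\alpha)$, where
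  $u,v_1,\ldots,v_k$ are distinct and $\alpha$ is a $\Sigma$-atom whose
  only quantifiable variable is one of the $v_i$.
\end{description}
A monadic formula is \emph{flat} if every occurrence of a quantifiable
variable in an atom is an entire argument of $\teq$ or $\mapsto$.
\end{definition}

We denote by $\LIA$ the theory of the integers with binary constants,
addition, multiplication by constants and $\leq$. Here $\Loc$ and all
field sorts are $\Int$, and $\nil$ is $0$.

\begin{example}\label{ex:arrays}
Take $\LIA$ with $k=1$. The monadic formula
\[\forall u.\,(\alloc(u)\Leftrightarrow x\leq u<y)\ \wedge\
\neg\big(\top*(\neg\emp\wedge\forall u.\,\neg\alloc(u))\big)\]
says that the heap is an array occupying $[x,y)$. Its second conjunct
keeps $\nil$ unallocated. The formulae
\[\forall u.\,x\leq u<y\Rightarrow u\hookrightarrow u+1
\qquad
\forall u.\,x\leq u<y\Rightarrow\top*\exists v.\,(u\mapsto v\wedge v\leq p)\]
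say, respectively, that the array is chained into a free list and that
all its entries are at most $p$. With two pointer fields, the following
formula is flat:
\[\exists u\exists v.\ x\hookrightarrow(u,v)\wedge
\big(u\mapsto(x,x)\wand\forall w.\,(w\hookrightarrow(x,x)\Rightarrow
w\teq u\vee w\teq v)\big).\enspace\blacksquare\]
\end{example}

\section{Reducing Monadic $\SL(T)$ to Weak Second-Order Logic}
\label{sec:translation}

The wand quantifies over finite functions from locations to data. In
this section we replace these by functions into a finite set of labels.

Let $B$ be a finite set of sorted unary predicates, and let $\Lambda$ be
a finite set of at least two \emph{labels}, one of which is $0$. A
\emph{labeling} maps locations to $\Lambda$ and is non-zero at finitely
many locations. \emph{Label formulae} are built from the atoms
$w\teq w'$, $\beta(w)$ and $X(w)\teq\lambda$, where $\beta\in B$ and
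$\lambda\in\Lambda$. They use Boolean connectives and quantifiers over
\emph{element variables} $w$ and \emph{labeling variables} $X$. We write
$X(w)\teq Y(w)$ for
$\bigvee_{\lambda}(X(w)\teq\lambda\wedge Y(w)\teq\lambda)$. The
\emph{depth} of a formula is the nesting depth of its quantifiers, of
both kinds. Its \emph{width} is the largest number of labeling variables
free in a subformula.

Fix a closed monadic formula $\varphi$. We extract from it the following
objects, all of polynomial size.
\begin{itemize}
\item $A$ is the set of addresses of its formulae of kind (M2). The
  values of these terms are called \emph{anchors}. We write $w\notin A$
  for $\bigwedge_{a\in A}w\tneq a$.
\item $\bar t_1(z),\ldots,\bar t_r(z)$ are the right-hand sides of its
  formulae of kind (M3), with the address renamed to $z$.
\item $\alpha_1,\ldots,\alpha_s$ are the $\Sigma$-atoms of its cell
  tests, viewed as conditions on a tuple of fields. The \emph{outcome}
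  of a tuple is the set of indices of the conditions it satisfies. For
  $o\subseteq\{1,\ldots,s\}$, we write $o(\bar w)$ for
  $\bigwedge_{l\in o}\alpha_l(\bar w)\wedge
  \bigwedge_{l\notin o}\neg\alpha_l(\bar w)$.
\item $G$ consists of $\nil$, the rigid arguments of atoms of $\varphi$
  whose sort is in $S$, and the components of $\bar t_j(a)$ for all $j$
  and all $a\in A$.
\item $B$ consists of the $\Sigma$-atoms of $\varphi$ with at most one
  quantifiable variable (including the $\alpha_l$), the atoms
  $\alpha_l(\bar t_j(z))$, and the equalities that make up
  $\bar t_i(z)\teq\bar t_j(z)$, for all $l,i,j$.
\end{itemize}
Each member of $B$ is read as a predicate of its quantifiable variable.
A rigid member is read as a constant predicate on $\Loc$, applied to
$\nil$. Each $g\in G$ is read as a free element variable with value
$g^\I$. In this way, label formulae can be evaluated in $\I$.

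Given a non-empty set $O$ of outcomes, we take for $\Lambda$ the disjoint
union of $\{0,1,\ldots,r\}$ and $O$. A \emph{code}
$H=(X,(\bar f_a)_{a\in A})$ consists of a labeling and one tuple of
fields for each $a\in A$. We use the same notation for the corresponding
tuple of variables. The code $H$ \emph{describes} a heap $h$ if:
\begin{description}
\item[(D1)] $\dom(h)=\{\ell\mid X(\ell)\neq0\}$;
\item[(D2)] $h(a^\I)=\bar f_a$ for every $a\in A$ with $a^\I\in\dom(h)$;
\item[(D3)] for every $\ell\in\dom(h)$ that is not an anchor: if
  $X(\ell)=j\in\{1,\ldots,r\}$ then $h(\ell)=\bar t_j(\ell)$, and if
  $X(\ell)=o\in O$ then $h(\ell)$ has outcome $o$ and differs from each
  of $\bar t_1(\ell),\ldots,\bar t_r(\ell)$.
\end{description}
The contents of anchors are kept exactly, because a formula of kind (M2)
can read them into quantified variables. For any other cell, the label
answers every question that a basic formula can ask.

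We need four auxiliary formulae, in which
$H_i=(X_i,(\bar f_{i,a})_{a\in A})$:
\begin{align*}
\one(w,X)\equiv{}& w\tneq\nil\wedge
  \forall z.\,(X(z)\tneq0\Leftrightarrow z\teq w)\\
\hsum(H,H_1,H_2)\equiv{}& \Big(\forall z.\bigvee_{i=1,2}
  (X_i(z)\teq X(z)\wedge X_{3-i}(z)\teq0)\Big)\\
 &\wedge\bigwedge_{a\in A,\ i=1,2}
  (X_i(a)\tneq0\Rightarrow\bar f_{i,a}\teq\bar f_a)\\
\fresh_o(z)\equiv{}& \exists\bar w_0\ldots\bar w_r.\ o(\bar w_0)\wedge
  \bigwedge_{1\leq j\leq r}\big(\bar w_j\tneq\bar w_0\wedge
  (o(\bar w_j)\Leftrightarrow o(\bar t_j(z)))\big)\\
 &\qquad\wedge\bigwedge_{1\leq i<j\leq r}
  (\bar w_i\teq\bar w_j\Leftrightarrow\bar t_i(z)\teq\bar t_j(z))\\
\ok(H)\equiv{}& \bigwedge_{a,b\in A}
  (a\teq b\wedge X(a)\tneq0\Rightarrow\bar f_a\teq\bar f_b)\\
 &\wedge\forall z.\bigwedge_{o\in O}
  (z\notin A\wedge X(z)\teq o\Rightarrow\fresh_o(z))
\end{align*}
The formula $\fresh_o(z)$ says that some tuple with outcome $o$ differs
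from all the $\bar t_j(z)$. Saying so directly would take atoms in two
variables. Instead, the formula copies the equalities and outcomes of
the $\bar t_j(z)$ to other tuples, and asks for one more tuple beside
the copies.

Figure~\ref{fig:translation} defines the translation $\psi\lab H$ of a
subformula $\psi$ of $\varphi$, with basic formulae treated as
indivisible. All variables that it introduces are fresh. We put
\[\Phi_O\ \equiv\ \exists H.\ \ok(H)\wedge(\varphi\lab H).\]
This formula has width at most $3$, and its free variables are in $G$.
It is computable in time polynomial in the sizes of $\varphi$ and $O$,
and its depth does not depend on $O$.

\begin{figure}[t]
\begin{align*}
\alpha\lab H\equiv{}&\alpha\quad\text{for a $\Sigma$-atom $\alpha$}\\
\emp\lab H\equiv{}&\forall z.\,X(z)\teq0\\
(a\mapsto\bar t)\lab H\equiv{}&\one(a,X)\wedge\bar f_a\teq\bar t\\
(u\mapsto\bar t_j(u))\lab H\equiv{}&\one(u,X)\wedge
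  \textstyle\bigwedge_{a\in A}(u\teq a\Rightarrow\bar f_a\teq\bar t_j(a))\\
 &\wedge\big(u\notin A\Rightarrow\textstyle\bigvee_{i=1}^r
  (X(u)\teq i\wedge\bar t_i(u)\teq\bar t_j(u))\big)\\
(\exists\bar v.\,u\mapsto\bar v\wedge\alpha_l)\lab H\equiv{}&\one(u,X)\wedge
  \textstyle\bigwedge_{a\in A}(u\teq a\Rightarrow\alpha_l(\bar f_a))\\
 &\wedge\big(u\notin A\Rightarrow\textstyle\bigvee_{i=1}^r
  (X(u)\teq i\wedge\alpha_l(\bar t_i(u)))\\
 &\hspace{2.2cm}\vee\textstyle\bigvee_{o\in O,\ l\in o}X(u)\teq o\big)\\
(\psi_1*\psi_2)\lab H\equiv{}&\exists H_1H_2.\ \hsum(H,H_1,H_2)\wedge
  (\psi_1\lab H_1)\wedge(\psi_2\lab H_2)\\
(\psi_1\wand\psi_2)\lab H\equiv{}&\forall H_1H_2.\ \ok(H_1)\wedge
  \hsum(H_2,H,H_1)\wedge(\psi_1\lab H_1)\\
 &\hspace{1.4cm}\Rightarrow(\psi_2\lab H_2)
\end{align*}
\caption{Translation Rules. The translation commutes with $\neg$,
$\wedge$ and $\exists u$.}\label{fig:translation}
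\end{figure}

\begin{lemma}\label{lem:translation}
Let $\I$ be an interpretation such that $O$ contains the outcome of every
tuple in $\Data^\I$.
\begin{enumerate}
\item Every heap is described by some code. A code $H$ describes some
  heap iff $\ok(H)$ holds.
\item If $H$ describes $h$ and $\psi$ is a subformula of $\varphi$, then
  $\I,h\models\psi$ iff $\psi\lab H$ holds in $\I$.
\end{enumerate}
Consequently, $\Phi_O$ holds in $\I$ iff $\I,h\models\varphi$ for some
heap $h$.
\end{lemma}

\section{A Reduction of Label Formulae to Bounded Counters}
\label{sec:counters}

In the quantifier-free case, set quantifiers can be confined to
polynomially many locations. This is no longer possible here, since
Example~\ref{ex:arrays} can force $y-x$ cells to be allocated. We
therefore record only how many elements of each kind there are.

A \emph{position} over a finite set $V$ of variables consists of a
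non-empty set for each sort in $S$, an interpretation of the predicates
in $B$, and a value for each variable in $V$. It need not come from a
model of $T$. The \emph{type} of an element records its sort, the
predicates it satisfies, and the element variables that denote it. For a
location, it also records the label given to it by each labeling variable
in $V$.

The \emph{census} of a position maps each type to its number of elements,
in $\mathbb N\cup\{\infty\}$. For $n\geq1$, the \emph{$n$-truncation} of
a census replaces each entry $m$ by $\min(m,n)$, except that infinite
entries of location types remain $\infty$.

\begin{example}
Over $\LIA$, the formula $0<x\wedge\forall u.\,(x\leq u\Rightarrow
\alloc(u))$ is unsatisfiable, because heaps are finite. If we replace
$x\leq u$ by $x\leq u<y$, it has models for every value of $y$. Thus an
infinite set of locations must be distinguished from a large finite one.
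\hfill$\blacksquare$
\end{example}

\begin{lemma}\label{lem:threshold}
Let $\Psi$ be a label formula of depth at most $q$ with free variables in
$V$, and let $n\geq|\Lambda|^q$. Two positions over $V$ with the same
$n$-truncated census agree on $\Psi$.
\end{lemma}

The threshold is exponential, so counters take polynomially many bits.
Nested labelings could still create exponentially many types. The bound
on width prevents this, because a labeling can be forgotten once it is
no longer free.

\begin{lemma}\label{lem:eval}
Suppose we are given $\Lambda$, a label formula $\Psi$ of width at most
$3$ and depth at most $q$, and a number $N\geq|\Lambda|^q$ in binary.
Suppose we are also given the non-zero entries, in binary, of the
$N$-truncated census of a position that assigns all free variables of
$\Psi$. Then the truth of $\Psi$ in that position can be decided in
polynomial space.
\end{lemma}

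\section{A Counting Approach for Solving Monadic Inputs}
\label{sec:solve}

It remains to ask the theory which censuses occur in its models. A
\emph{property} of sort $\sigma\in S$ is a quantifier-free
$\Sigma$-formula $\theta(z)$ with no quantifiable variable other than
$z$, which has sort $\sigma$. A \emph{counting constraint} has one of the
forms
\[\#\theta\geq n\qquad\#\theta\leq n\qquad\fin(\theta)\qquad
\neg\fin(\theta).\]
Here $n$ is written in binary, $\#\theta$ is the number of elements that
satisfy $\theta$, and $\fin(\theta)$ says that this number is finite. The
last two forms are allowed only for the sort $\Loc$.

The problem $\Count(T)$ asks whether a rigid quantifier-free
$\Sigma$-formula and a finite set of counting constraints hold together
in some model of $T$. The problem $\Card(T)$ is the special case in which
every $\theta$ is $z\teq z$. It is quantifier-free satisfiability with
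bounds on the sizes of sorts.

We call $T$ \emph{sparse} if there is a polynomial $P$ such that, in
every model, the elements of a sort in $S$ realize at most $P(n)$ truth
assignments to any set of atomic properties of total size at most $n$.

Let $q$ be the depth of the formulae $\Phi_O$, and put
$N=(1+r+2^s)^q$. This number has polynomially many bits, and
$N\geq|\Lambda|^q$ for every choice of $O$. Each type $\tau$ over $G$ is
defined by a property $\chi_\tau(z)$, namely a conjunction of literals
over $B$ and the equalities $z\teq g$ with $g\in G$. A \emph{profile} $c$
maps these types to $\{0,\ldots,N\}\cup\{\infty\}$, using $\infty$ only
for location types. Its \emph{query} $\Delta(c)$ consists of the
following constraints:
\begin{itemize}
\item $\#\big(z\teq z\wedge\bigwedge_\tau\neg\chi_\tau\big)\leq0$ for each
  $\sigma\in S$, where $\tau$ ranges over the types of sort $\sigma$ with
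  $c(\tau)>0$;
\item $\#\chi_\tau\geq c(\tau)$ and $\#\chi_\tau\leq c(\tau)$, if
  $0<c(\tau)<N$;
\item $\#\chi_\tau\geq N$ if $c(\tau)=N$, together with $\fin(\chi_\tau)$
  when $\tau$ is a location type;
\item $\neg\fin(\chi_\tau)$ if $c(\tau)=\infty$.
\end{itemize}
Thus $\I$ satisfies $\Delta(c)$ iff $c$ is the $N$-truncated census of
$\I$, viewed as a position over $G$. Since each $\alpha_l$ is in $B$, the
outcome of a tuple depends only on the types of its components. We let
$O(c)$ be the set of outcomes obtained from $k$-tuples of types, of sorts
$\sigma_1,\ldots,\sigma_k$, on which $c$ is non-zero.
Figure~\ref{fig:solve} gives the procedure.

\begin{figure}[t]
\begin{framed}
$\mathsf{solve}(\varphi)$:
\begin{enumerate}
\item Compute $G$, $B$ and $N$.
\item For each profile $c$ such that $\Delta(c)$ holds in some model of
  $T$:\\
  \hspace*{1em}if $\Phi_{O(c)}$ is true for the census $c$
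  (Lemma~\ref{lem:eval}), return ``sat''.
\item Return ``unsat''.
\end{enumerate}
\end{framed}
\caption{Deciding the Satisfiability of a Closed Monadic Formula}
\label{fig:solve}
\end{figure}

\begin{theorem}\label{thm:main}
For every theory $T$ and every number $k$ of fields:
\begin{enumerate}
\item Satisfiability of monadic $\SL(T)$ formulae is decidable if and
  only if $\Count(T)$ is decidable. It is in PSPACE if $T$ is sparse and
  $\Count(T)$ is in PSPACE.
\item Satisfiability of flat $\SL(T)$ formulae is decidable if and only
  if $\Card(T)$ is decidable. It is in PSPACE if $\Card(T)$ is in PSPACE.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:pspace}
For every $k$, satisfiability is in PSPACE for:
\begin{enumerate}
\item flat formulae over any theory whose quantifier-free satisfiability
  is in PSPACE, if each sort in $S$ is either infinite in all models or
  of the same finite size in all models;
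\item flat formulae over uninterpreted sorts, functions and predicates,
  whether $\Loc$ is required to be finite, required to be infinite, or
  left unconstrained;
\item all monadic formulae over $\LIA$.
\end{enumerate}
Each of these problems is PSPACE-complete, provided that some sort in $S$
has at least two elements in some model.
\end{corollary}

\subsection{Universal Quantifiers over Locations and Data}

Entailments between existentially quantified formulae lead to sentences
$\exists\bar x\,\forall\bar w.\,\psi$ with $\psi$ quantifier-free.
Reynolds, Iosif and Serban \cite{RIS17} study them over the theory
$\ELIA$, which has the integers of $\LIA$ and a separate countable
location sort $U$ carrying only $\nil$ and equality. They show
undecidability when cells hold a location and an integer. They ask about
the class $\exists^*\forall^*\SL(\ELIA)_{U,\Int}$, in which cells hold an
integer only.

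These sentences need not be monadic: an atom such as $u\mapsto v_1+v_2$
may contain three universal variables. However, the lemmas above apply to
$\psi$ for each value of the universal variables, and this is enough to
bound the heap.

\begin{theorem}\label{thm:bsr}
Satisfiability for $\exists^*\forall^*\SL(\ELIA)_{U,\Int}$, with
quantifiers over both sorts, is NEXPTIME-complete. The same holds if $U$
is required to be finite, or required to be infinite.
\end{theorem}

\section{Limits of the Approach}\label{sec:limits}

We first consider the syntax. Allowing $u\mapsto v$ outside cell tests
gives first-order $\SL$, which is undecidable with one field and two
variables \cite{DD15}. Adding list segments gives undecidability even
without quantifiers \cite{DLM21}. Definition~\ref{def:monadic} excludes
three further kinds of atoms, and each of them is enough for
undecidability. The proof uses the standard encoding of counter machines
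by one integer \cite{Min67}; see \cite{RIS17,HVW17} for closely related
results.

\begin{proposition}\label{prop:syntax}
Over $\LIA$ with $k=1$, satisfiability of monadic formulae becomes
undecidable if we add the basic formulae of any one of the forms
\[\text{(i) } t(u)\mapsto0\qquad\text{(ii) } v\teq t(u)\qquad
\text{(iii) } 1\mapsto t(u),\]
where $t(u)$ is a linear term in the single variable $u$.
\end{proposition}

We turn to the assumptions on $T$. Without sparseness the complexity can
rise. With uninterpreted unary predicates, monadic $\SL(T)$ contains the
monadic class of first-order logic, which is NEXPTIME-hard \cite{Lew80}.
Finally, $\Card(T)$ cannot be replaced by quantifier-free satisfiability
in Theorem~\ref{thm:main}. A similar obstacle is known in the combination
of theories \cite{BGNRZ06}.

\begin{proposition}\label{prop:card}
There is a theory $T$, with $\Loc$ countably infinite in all models and
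quantifier-free satisfiability in NP, for which satisfiability of
quantifier-free $\SL(T)$ formulae is undecidable.
\end{proposition}

Hence the main theorem of \cite{RISK16}, which is stated with no
condition on $\Data$, needs one. Its small model lemma chooses a data
value that the formula does not name. Such a value always exists when
$\Data$ is infinite, and that case is contained in
Corollary~\ref{cor:pspace}(1).

\section{Conclusions}

Separation Logic modulo theories remains decidable under arbitrary
nesting of quantifiers and spatial connectives, if its atoms are monadic
and the theory can count the solutions of a formula in one variable. For
the theories of Corollary~\ref{cor:pspace}, polynomial space still
suffices. Our procedure enumerates profiles and has not been implemented.
A natural next step is to generate them on demand, in the
counterexample-guided style of \cite{RISK16}.

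\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:translation}}

\emph{Part 1.} Let $h$ be a heap. Put $X(\ell)=0$ outside $\dom(h)$. For
$\ell\in\dom(h)$, let $X(\ell)$ be an index $j$ with
$h(\ell)=\bar t_j(\ell)$ if there is one, and the outcome of $h(\ell)$
otherwise. Put $\bar f_a=h(a^\I)$ when this is defined, and choose
$\bar f_a$ arbitrarily otherwise. This code describes $h$.

We claim that $\fresh_o(\ell)$ holds iff some tuple with outcome $o$
differs from all the $\bar t_j(\ell)$. If there is such a tuple, take it
for $\bar w_0$ and take $\bar w_j=\bar t_j(\ell)$. Conversely, suppose
that $\fresh_o(\ell)$ has witnesses $\bar w_0,\ldots,\bar w_r$. Let $m$
be the number of distinct tuples with outcome $o$ among the
$\bar t_j(\ell)$. By the two families of equivalences, there are exactly
$m$ distinct tuples with outcome $o$ among $\bar w_1,\ldots,\bar w_r$,
and $\bar w_0$ is a further one. So at least $m+1$ tuples have outcome
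$o$, and one of them is not among the $\bar t_j(\ell)$.

Now let $H$ be a code. Condition (D1) prescribes a finite domain.
Condition (D2) can be met iff the first conjunct of $\ok(H)$ holds.
Condition (D3) concerns each remaining location separately, and by the
claim it can be met iff the second conjunct holds.

\smallskip\noindent\emph{Part 2.} The formula $\hsum(H,H_1,H_2)$ says
that the supports of $X_1$ and $X_2$ partition that of $X$, and that
$H_i$ has the same labels and anchor contents as $H$ on the support of
$X_i$. Since (D2) and (D3) are conditions on single locations, we obtain
two facts.
\begin{description}
\item[(S1)] Let $H$ describe $h$. If $\hsum(H,H_1,H_2)$ holds, then $H_i$
  describes the restriction $h_i$ of $h$ to the support of $X_i$, and
  $h=h_1\uplus h_2$. Every splitting of $h$ arises in this way: set $X$
  to $0$ outside $\dom(h_i)$ and keep the tuples $\bar f_a$.
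\item[(S2)] Let $H_1,H_2$ describe $h_1,h_2$. If $\hsum(H,H_1,H_2)$
  holds, then $h_1$ and $h_2$ are disjoint and $H$ describes
  $h_1\uplus h_2$. If they are disjoint, such an $H$ exists: merge $X_1$
  and $X_2$, and let $\bar f_a$ be $\bar f_{1,a}$ when $X_1(a^\I)\neq0$
  and $\bar f_{2,a}$ otherwise.
\end{description}
We argue by induction on $\psi$, simultaneously for all $H$, $h$ and
values of the quantifiable variables of $\varphi$. Whether $H$ describes
$h$ does not depend on these values. Hence the cases of $\neg$, $\wedge$
and $\exists$ are immediate, as are those of $\Sigma$-atoms and $\emp$.
\begin{itemize}
\item Let $\psi$ be of kind (M2), (M3) or (M4), and let $\ell$ be the
  value of its address. By (D1), the conjunct $\one$ holds iff
  $\dom(h)=\{\ell\}$ and $\ell\neq\nil^\I$. If it fails, both sides are
  false, so assume that it holds.

  If $\ell$ is an anchor, which is always so for (M2), then
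  $h(\ell)=\bar f_a$ for each $a\in A$ with $a^\I=\ell$. The translation
  then tests the required condition on $h(\ell)$ directly.

  Otherwise (D3) applies. We have $h(\ell)=\bar t_j(\ell)$ iff $X(\ell)$
  is an index $i$ with $\bar t_i(\ell)=\bar t_j(\ell)$. Also, $h(\ell)$
  satisfies $\alpha_l$ iff $X(\ell)$ is an index $i$ with
  $\alpha_l(\bar t_i(\ell))$ or an outcome containing $l$. These are the
  conditions in Figure~\ref{fig:translation}.
\item For $\psi_1*\psi_2$, both directions follow from (S1) and the
  induction hypothesis.
\item Suppose that $\I,h\models\psi_1\wand\psi_2$, and let $H_1,H_2$
  satisfy the premise of the translation. By Part~1, $H_1$ describes a
  heap $h_1$, which satisfies $\psi_1$ by induction. By (S2), $h_1$ is
  disjoint from $h$ and $H_2$ describes $h\uplus h_1$. This heap
  satisfies $\psi_2$, so $\psi_2\lab H_2$ holds.

  Conversely, suppose that the translation holds, and let $h_1$ be
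  disjoint from $h$ and satisfy $\psi_1$. Part~1 gives a code $H_1$ for
  $h_1$ with $\ok(H_1)$. Fact (S2) gives a code $H_2$ for $h\uplus h_1$
  with $\hsum(H_2,H,H_1)$. By induction $\psi_1\lab H_1$ holds. Hence
  $\psi_2\lab H_2$ holds, and $\I,h\uplus h_1\models\psi_2$.\qed
\end{itemize}

\subsection{Proof of Lemma~\ref{lem:threshold}}

Let $L=|\Lambda|\geq2$, and call the two positions $\mathcal P$ and
$\mathcal P'$. We use induction on $\Psi$. The truth of an atom is
determined by the set of types with non-zero count, which is the same in
both positions. The Boolean cases are clear. For an existential
quantifier, we may assume that the bound variable is not in $V$. Put
$n'=L^{q-1}$. By symmetry and the induction hypothesis, it suffices to
match each value of the variable in $\mathcal P$ by a value in
$\mathcal P'$, so that the extended positions have the same
$n'$-truncated census.

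For an element variable whose value has type $\tau$, choose any element
of type $\tau$ in $\mathcal P'$. On both sides, the same new type appears
with count $1$, and the count of $\tau$ drops by one. The
$(n-1)$-truncations therefore agree, and $n-1\geq n'$.

For a labeling variable, we treat each location type separately. Let its
counts be $m$ in $\mathcal P$ and $m'$ in $\mathcal P'$. The labeling
chosen in $\mathcal P$ gives a decomposition
$m=\sum_{\lambda}m_\lambda$, with $m_\lambda$ finite for $\lambda\neq0$.
If $m=m'$, which includes the infinite case, use the same decomposition
in $\mathcal P'$. Otherwise $m$ and $m'$ are both finite and at least
$Ln'$, so $m_\mu\geq n'$ for some label $\mu$. Put
$m'_\lambda=\min(m_\lambda,n')$ for $\lambda\neq\mu$, and give the label
$\mu$ to the remaining elements. There are at least $Ln'-(L-1)n'=n'$ of
these, so the $n'$-truncations agree. There are finitely many types, so
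the resulting map has finite support and is a labeling.\qed

\subsection{Proof of Lemma~\ref{lem:eval}}

The $N$-truncated census $c$ of a position is the exact census of a
position $\mathcal P_c$, obtained by taking $c(\tau)$ elements of each
type $\tau$. Indeed, each sort remains non-empty, each element variable
still denotes exactly one element, and types with a non-zero label remain
finite. By Lemma~\ref{lem:threshold}, we may replace a position by
$\mathcal P_c$ whenever we evaluate a subformula of $\Psi$.

We evaluate subformulae recursively. Each call first forgets the
variables that are not free in its subformula, adding the counts of the
types that merge, and then truncates at $N$. Let $c$ be the result. Atoms
are read from $c$, and Boolean connectives lead to recursive calls.
\begin{itemize}
\item For $\exists w$, we try each type with non-zero count, and split
  from it one element denoted by $w$.
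\item For $\exists X$, we try each way of writing every location entry as
  $c(\tau)=\sum_\lambda c'(\tau,\lambda)$. The summands are taken in
  $\{0,\ldots,N\}\cup\{\infty\}$, with $\infty$ allowed only for
  $\lambda=0$. Each such $c'$ is the census given by some labeling of
  $\mathcal P_c$. Conversely, the truncated census given by any labeling
  of $\mathcal P_c$ has this form. Indeed, if $c(\tau)$ is finite then
  no part exceeds $N$. If it is infinite then so is the part labeled
  $0$, and truncating the other parts preserves the sum.
\end{itemize}
It remains to bound the space. Let $\kappa$ be the number of non-zero
entries of the input census. No step creates a new combination of a sort
and a set of predicates, and at most four labeling variables are tracked
at once. So each census has at most $\kappa|\Lambda|^4$ non-zero entries
for types with no element variable, and at most one further entry per
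element variable. Each entry has polynomial size. The recursion depth is
at most the size of $\Psi$, and alternatives are tried in the same
space.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Correctness of the procedure.} Let $\I$ be a model of $T$ that
satisfies $\Delta(c)$. Then $c$ is its $N$-truncated census, and $O(c)$
is exactly the set of outcomes of tuples in $\Data^\I$. By
Lemma~\ref{lem:eval}, the test in Step~2 decides whether $\Phi_{O(c)}$
holds in $\I$. By Lemma~\ref{lem:translation}, this is so iff
$\I,h\models\varphi$ for some $h$. Every model satisfies $\Delta(c)$ for
some profile $c$, and there are finitely many profiles. Hence, if
$\Count(T)$ is decidable, the procedure terminates and answers ``sat''
exactly when $\varphi$ is satisfiable.

\smallskip\noindent\emph{Space.} The atoms that define the types over $G$
have polynomial total size. If $T$ is sparse, a profile with a
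satisfiable query therefore has at most a fixed polynomial number
$\kappa$ of non-zero entries. We enumerate only such profiles, as lists
of these entries. Then $\Delta(c)$ has polynomial size. So does
$\Phi_{O(c)}$, because $|O(c)|\leq\kappa^k$ and $k$ is fixed. If
$\Count(T)$ is in PSPACE, both tests of Step~2 take polynomial space.

\smallskip\noindent\emph{Flat formulae.} If $\varphi$ is flat, each
component of $\bar t_j(z)$ is $z$ or a term of $G$. Hence each predicate
in $B$ is rigid, or is $z\teq z$, or equates $z$ with a term of $G$. The
$N$-truncated census of a model is then determined by:
\begin{itemize}
\item the conjunction $\gamma$ of the true literals over the rigid atoms
  of $B$ and the equalities between terms of $G$;
\item for each $\sigma\in S$, the $N$-truncated number $e_\sigma$ of
  elements of sort $\sigma$ that no term of $G$ denotes.
\end{itemize}
Indeed, let $\gamma$ divide the terms of $G$ of sort $\sigma$ into
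$n_\sigma$ classes. Each class gives one type with count $1$, and all
other elements of sort $\sigma$ share one type, with count $e_\sigma$.
This profile has at most $|G|+|S|$ non-zero entries and is computable in
polynomial time.

We enumerate the pairs $(\gamma,(e_\sigma)_{\sigma\in S})$ in place of
profiles. A model realizes such a pair iff it satisfies $\gamma$ and each
sort $\sigma$ has the following size: exactly $n_\sigma+e_\sigma$ if
$e_\sigma<N$; at least $n_\sigma+N$, and finite when $\sigma=\Loc$, if
$e_\sigma=N$; and infinite if $e_\sigma=\infty$, which occurs only for
$\Loc$. This is an instance of $\Card(T)$ of polynomial size. Using it in
place of $\Delta(c)$ gives both upper bounds of Part~2.

\smallskip\noindent\emph{Necessity.} Each counting constraint is
expressed by a closed monadic formula whose truth does not depend on the
heap. For $\#\theta\geq n$, take
\[\exists u_1\ldots u_n.\ \bigwedge_i\theta(u_i)\wedge
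\bigwedge_{i<j}u_i\tneq u_j.\]
The constraint $\#\theta\leq n$ is the negation of $\#\theta\geq n+1$.
For $\fin(\theta)$, take
\[\neg\big(\top\wand\neg\forall u.\,
(\theta(u)\wedge u\tneq\nil\Rightarrow\alloc(u))\big).\]
This says that some extension of the heap allocates every location other
than $\nil$ that satisfies $\theta$, which is possible iff there are
finitely many of them. These formulae are flat when $\theta$ is
$z\teq z$. So $\Count(T)$ reduces computably to monadic satisfiability,
and $\Card(T)$ to flat satisfiability.\qed

\subsection{Proof of Corollary~\ref{cor:pspace}}

In case~1, each constraint on the size of a sort has the same, known,
truth value in all models. So $\Card(T)$ reduces in polynomial time to
quantifier-free satisfiability.

In case~2, a model of a quantifier-free formula with $n$ subterms can be
cut down to the values of these subterms, keeping one element of each
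sort that has none. Conversely, any model can be enlarged by new
elements. To decide $\Card(T)$ in NP, we guess a model with at most $n+1$
elements per sort. We then check that, for each sort, the constraints and
the requirement on $\Loc$ admit some size at least as large.

In case~3, we replace each equality by two inequalities. Every literal of
a property then has the form $ez+t\leq0$, with $e\in\mathbb Z$ and $t$
rigid. For fixed parameters, such a literal changes its truth value at
most once as $z$ increases. So $m$ inequalities realize at most $m+1$
truth assignments, and $\LIA$ is sparse.

To decide an instance of $\Count(\LIA)$ whose properties contain $m$
inequalities, we guess $p$ with $1\leq p\leq m+1$ and introduce
parameters $b_1<\cdots<b_p$. They define the intervals
\[J_0=(-\infty,b_1),\qquad J_i=[b_i,b_{i+1})\ \ (0<i<p),\qquad
J_p=[b_p,\infty).\]
For each interval we guess a truth assignment to the inequalities, and
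require it to hold throughout the interval. Every model of the instance
fits some such guess. A literal $ez+t\leq0$ holds throughout a bounded
interval iff it holds at its first and last elements. It holds throughout
$J_p$ iff it holds at $b_p$ and $e\leq0$. It holds throughout $J_0$ iff
it holds at $b_1-1$ and $e\geq0$.

Each property now defines a known union of intervals. This union is
infinite iff it includes $J_0$ or $J_p$, and otherwise its size is a sum
of terms $b_{i+1}-b_i$. We obtain a quantifier-free $\LIA$ formula of
polynomial size, so $\Count(\LIA)$ is in NP.

The upper bounds now follow from Theorem~\ref{thm:main}. For hardness,
take a quantified Boolean sentence and a sort in $S$ that can have two
elements. Replace each quantifier over a Boolean variable $P_i$ by one
over a variable $u_i$ of that sort, replace each occurrence of $P_i$ by
$u_i\teq x$, and conjoin $x\tneq y$. The result is flat, and it is
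satisfiable iff the sentence is true.\qed

\subsection{Proof of Theorem~\ref{thm:bsr}}

We use two published results. First, truth of $\exists^*\forall^*$
sentences of Presburger arithmetic is NEXPTIME-hard \cite{Gra89,Haa14}.
These sentences belong to our class, which gives the lower bound. Second,
from an existential Presburger formula one can compute, in exponential
time, an equivalent quantifier-free formula over linear inequalities and
congruences \cite{HKMMZ24}. Satisfiability of such quantifier-free
formulae is in NP.

We regard the existential variables as parameters and write the input as
$\forall\bar u\,\forall\bar v.\,\psi$. Here $\bar u$ consists of $m$
variables of sort $U$, and $\bar v$ consists of integer variables.

\smallskip\noindent\emph{Summaries.} We apply
Section~\ref{sec:translation} to $\psi$, temporarily regarding $\bar u$
and $\bar v$ as parameters too. Then $r=s=0$, there is one non-zero
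label, and $B$ consists of the $\Sigma$-atoms of $\psi$, all of which are
rigid. Every location term of $\psi$ is in $G$. Let $N$ be as in
Section~\ref{sec:solve}. The \emph{summary} of a pair $(\I,h)$ consists
of:
\begin{description}
\item[(a)] the truth values of the $\Sigma$-atoms of $\psi$;
\item[(b)] the equalities between location terms of $G$, and which of
  these terms are allocated;
\item[(c)] the equalities among the integer terms of $G$ and the values
  $h(a^\I)$ for allocated $a\in A$;
\item[(d)] the $N$-truncated numbers of allocated and of unallocated
  locations that no term of $G$ denotes.
\end{description}
Consider the code $H$ for $h$ in which $f_a$, for each unallocated $a$,
is the value of a fixed integer term of $G$. Such a term exists if
$A\neq\emptyset$. The $N$-truncated census of $\I$, over $G$ and the
variables of $H$, is computable from the summary in polynomial time.
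Indeed, (a), (b) and (d) give the location types, (c) gives the types of
the integers denoted by a variable, and the other integers form one type
with truncated count $N$. By Lemmas~\ref{lem:translation}--\ref{lem:eval},
the summary determines whether $\I,h\models\psi$, and this can be decided
from it in polynomial space.

\smallskip\noindent\emph{Bounding the heap.} Suppose that
$\I,h\models\forall\bar u\,\forall\bar v.\,\psi$, and put $K=N+m$. Let
$C$ be the set of values of $\nil$ and of the location parameters of the
input. Let $D_1$ and $D_0$ be the sets of allocated and unallocated
locations outside $C$. From each $D_i$ that is finite and has more than
$K$ elements, delete all but $K$ elements, removing them from both $U^\I$
and $\dom(h)$. The result is again a model with a heap, because $U$
carries no operations and cells contain only integers. The finiteness or
infinity of $U$ is preserved.

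Fix values of $\bar u$ among the remaining locations, and any values of
$\bar v$. The deletion does not affect (a)--(c). If it changes one of the
numbers counted in (d), that number is finite and at least $K-m=N$, both
before and after. So the summary is unchanged and $\psi$ still holds. We
may therefore assume that $|D_1|\leq K$, and that $D_0$ is infinite or
has at most $K$ elements.

\smallskip\noindent\emph{The algorithm.} We guess a set $W$ of at most
$|C|+2K$ locations, the values in $W$ of $\nil$ and the location
parameters, and $\dom(h)\subseteq W$. We also guess, subject to any
requirement on $U$, whether $U=W$ or $U$ has infinitely many further
locations. In the latter case we require $W$ to contain $K$ elements of
$D_0$. Permuting $D_0$ preserves summaries and $K\geq m$, so in both
cases it suffices to let $\bar u$ range over $W^m$. This set has
exponential size. For each $\ell\in\dom(h)$, we introduce an integer
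unknown $d_\ell$ standing for $h(\ell)$.

Fix a value of $\bar u$ in $W^m$. It determines (b), (d) and the location
atoms in (a). The rest of the summary is a truth assignment to
polynomially many linear atoms over $\bar v$, the integer parameters and
the $d_\ell$. We view each such assignment as a conjunction $\gamma$ of
literals. Whenever $\gamma$ is satisfiable and the resulting summary
makes $\psi$ false, we produce the constraint
$\neg\exists\bar v.\,\gamma$. We do this for every value of $\bar u$.

Values of the integer parameters and the $d_\ell$ satisfy all these
constraints iff they complete the guess to a model of the input. There
are exponentially many constraints, each of polynomial size, and they are
found in exponential time. We eliminate the quantifiers from each of them
separately, by \cite{HKMMZ24}. This gives a quantifier-free formula of
exponential size, whose satisfiability is decided in nondeterministic
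exponential time.\qed

\subsection{Proof of Proposition~\ref{prop:syntax}}

Halting of deterministic two-counter machines is undecidable
\cite{Min67}. Hence it is undecidable whether the run of such a machine
visits finitely many configurations: when it does, halting can be decided
by simulation, and when it does not, the machine does not halt.

Let the states be $0,\ldots,M-1$. We encode state $i$ with counter values
$c_1,c_2$ by the positive integer $M\cdot2^{c_1}3^{c_2}+i$, and name each
counter by its prime $p\in\{2,3\}$. The instruction at state $i$ gives
pairs $(t(u),t'(u))$ of linear terms, as follows.
\begin{itemize}
\item ``Increment $p$ and go to $j$'' gives $(Mu+i,\ Mpu+j)$.
\item ``If $p$ is non-zero, decrement it and go to $j$, else go to $j'$''
  gives $(Mpu+i,\ Mu+j)$, and also $(M(pu+e)+i,\ M(pu+e)+j')$ for each
  $0<e<p$.
\item A halting state gives no pair.
\end{itemize}
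The code of a configuration equals $t(u)$ for some pair and some integer
$u$ iff the configuration is not halting. For every such pair and $u$,
the integer $t'(u)$ encodes the next configuration. Let $n_0$ encode the
initial configuration, and consider
\[n_0\hookrightarrow0\ \wedge\ \bigwedge_{(t,t')}\forall u.\,
\big(t(u)\hookrightarrow0\Rightarrow t'(u)\hookrightarrow0\big).\]
A model allocates the codes of all configurations of the run, so there
are finitely many of them. Conversely, if there are finitely many, the
heap that maps exactly these codes to $0$ is a model. This proves (i).

For (ii), replace each $t(u)\hookrightarrow0$ by
$\exists v.\,(v\teq t(u)\wedge v\hookrightarrow0)$, and likewise for
$t'$. For (iii), further replace $v\teq t(u)$ by
$\top*(\emp\wedge(1\mapsto v\wand1\mapsto t(u)))$. The two are
equivalent, because exactly one heap satisfies $1\mapsto v$, and it
satisfies $1\mapsto t(u)$ iff $v=t(u)$.\qed

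\subsection{Proof of Proposition~\ref{prop:card}}

Let $E$ be an undecidable set of positive integers. Take $k=1$, two
distinct sorts $\Loc$ and $\Data$, and no symbol other than $\nil$ and
equality. The models of $T$ are the interpretations in which $\Loc$ is
countably infinite and $\Data$ is either infinite or has its size in $E$.
Any model of a quantifier-free formula can be enlarged to one with
infinite sorts. So quantifier-free $T$-satisfiability is that of pure
equality, which is in NP. Now consider
\[x\tneq\nil\wedge\emp\wedge\bigwedge_{1\leq i<j\leq n}y_i\tneq y_j\wedge
\Big(\big(\alloc(x)\wedge\neg(\neg\emp*\neg\emp)\big)\wand
\bigvee_{i=1}^n x\mapsto y_i\Big).\]
The left side of the outer wand holds exactly in the heaps with domain
$\{x^\I\}$. The formula therefore says that $y_1,\ldots,y_n$ enumerate
$\Data$ without repetition. It is satisfiable iff $n\in E$.\qed

\end{document}
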